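\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\tH}{\widetilde H}
\newcommand{\tG}{\widetilde G}
\newcommand{\T}{\mathsf T}

\begin{document}
\title{The typical complexity of mean field Ising spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKenna and Wu recently found the exponential growth rate of the expected number of local minima and gapped states in mixed Ising spin glasses. We show that their formula describes a typical realization if and only if the external field vanishes. In zero field, the quenched and annealed complexities agree for every mixture and every gap below the annealed critical gap, which is therefore the true existence threshold. The proof uses no numerical input. In nonzero field, both the annealed complexity and the annealed critical gap are strictly too large. Nevertheless, exponentially many gapped states exist however strong the field is, so there is no topological trivialization even at the quenched level.
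\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and main results}

\subsection{Overview}
A first moment can show that a random landscape has few local minima. It cannot show that the landscape has many, since the mean may be carried by rare realizations of the disorder. For Ising spin glasses the first moment is now known in wide generality \cite{MW}. Rigorous lower bounds have been available only for pair interactions without a field, and the sharp ones rest on numerical computations. This paper gives lower bounds for all mixtures and all external fields.

\subsection{Annealed vs.\ quenched complexity}
For $\sigma\in\{-1,+1\}^N$ and $h\in\mathbb R$, let
\[
H(\sigma)=H^0(\sigma)+h\sum_{i=1}^N\sigma_i,\qquad
H^0(\sigma)=\sum_{I\subseteq[N],\,|I|\ge2}c_IJ_I\sigma_I,\qquad c_I=\frac{\beta_{|I|}}{N^{(|I|-1)/2}},
\]
where $\sigma_I=\prod_{i\in I}\sigma_i$ and the $J_I$ are independent standard Gaussians. As in \cite{MW}, the mixture $\xi(q)=\sum_{p\ge2}\beta_p^2q^p/p!$ is nonzero and has radius of convergence greater than one. We put $a=\xi'(1)$ and $b=\xi''(1)$. The Sherrington--Kirkpatrick (SK) model is $\xi(q)=q^2/2$.

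A configuration is \emph{$\gamma$-gapped} if every single spin flip raises $H$ by at least $\gamma\ge0$. Let $\cN_N(\gamma)$ be the number of such configurations, so that $\cN_N(0)$ counts local minima. Write $\phi,\Phi$ for the standard Gaussian density and distribution function. By \cite[Theorem 3.1]{MW}, the annealed complexity $\lim N^{-1}\log\E\cN_N(\gamma)$ equals
\begin{equation}\label{eq:Sigma}
\Sigma(h,\gamma)=\max_{z\in\mathbb R}\Big\{\log\sum_{s=\pm1}\Phi\Big(\frac{\sqrt b\,z-\gamma/2-sh}{\sqrt a}\Big)-\frac{z^2}2\Big\}.
\end{equation}
By \cite[Corollary 3.2]{MW}, this is continuous and strictly decreasing in $\gamma$, with a unique zero $\gamma_c(h)>0$. Markov's inequality excludes $\gamma$-gapped states for $\gamma>\gamma_c(h)$. McKenna and Wu leave open whether they exist for $\gamma<\gamma_c(h)$, and whether a strong field can make the quenched complexity vanish \cite[Remarks 3.3 and 3.6]{MW}. We answer both questions.

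Throughout, an event holds \emph{with overwhelming probability} (w.o.p.) if its probability is at least $1-e^{-cN}$ for some $c>0$ and all large $N$.

\subsection{Main contributions}
The following hold for every mixture.
\begin{itemize}
\item \textbf{From approximate to exact states.} If exponentially many separated configurations nearly satisfy their stability constraints, then after a small independent perturbation of the disorder many of them satisfy every constraint (Theorem~\ref{thm:repair}).
\item \textbf{Quenched equals annealed in zero field.} For $h=0$ and every $0\le\gamma<\gamma_c(0)$, we have $N^{-1}\log\cN_N(\gamma)\to\Sigma(0,\gamma)$ almost surely (Theorem~\ref{thm:zero}). In particular $\gamma_c(0)$ is the sharp threshold for the existence of gapped states.
\item \textbf{No quenched topological trivialization.} For every $h$ there is $\gamma>0$ such that w.o.p.\ there are exponentially many $\gamma$-gapped states (Theorem~\ref{thm:positive}).
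\item \textbf{Quenched is below annealed in a field.} For $h\ne0$ the typical count is exponentially smaller than its mean, and gapped states disappear strictly before $\gamma_c(h)$ (Theorem~\ref{thm:strict}).
\end{itemize}
We do not determine the value of the quenched complexity when $h\neq0$.

\subsection{Sketch of the approach}
In zero field we use the second moment. Two configurations split the sites into those where they agree and those where they differ. Their local fields have a correlation $\rho$ on the first set and $-\rho$ on the second. After conditioning on shared Gaussians, the pair probability involves $\Psi_\rho(x)$ and $\Psi_{-\rho}(y)$, where $\Psi_\rho(x)$ is the probability that two $\rho$-correlated standard Gaussians are both at most $x$. On one line in the $(x,y)$ plane, an identity of Owen gives
\[
\Psi_\rho(x)+\Psi_{-\rho}(y)=2\Phi(x)\Phi(y),
\]
which is exactly the factorization we need. On each side of that line a monotonicity argument finishes the bound. Gaussian concentration then gives approximately gapped states, and Theorem~\ref{thm:repair} makes them exact.

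In a field the second moment fails, and we work near the ground state. We show that there are $e^{cuN}$ separated configurations within $uN$ of the minimum energy. A short descent from each of them reaches a configuration whose local fields are all at least $-O(u)$. Only a fraction $o(u)$ of these fields are of size $O(u)$. Repairing them therefore costs entropy $o(u)$, which is less than the available $cu$.

\subsection{Related work}

\subsubsection{The physics literature}
The annealed count for the SK model goes back to \cite{BM,TE}, and its critical gap to \cite{TA}. With a field, there is an annealed computation \cite{Dean} and a replica-symmetric quenched one \cite{Rob}. A recent replica treatment of the energy-resolved quenched count is \cite{dCL}.

\subsubsection{The mathematics literature}
The first moment was obtained in \cite{ADLO} for the SK model and in \cite{MW} for mixtures. The closest earlier lower bounds are due to Dandi, Gamarnik and Zdeborov\'a \cite{DGZ} and to Minzer, Sah and Sawhney \cite{MSS}. The former find bisections in the zero-field SK model, up to the critical gap, in which all but $o(N)$ spins are stable. They conjecture that the exceptional spins can be removed. The latter remove them for the random graph $G(N,1/2)$. Both papers rely on a numerical verification of a second moment inequality. Theorem~\ref{thm:zero} gives exactly gapped states in the SK model, counts them, and covers all mixtures. For spherical models, quenched and annealed complexities were matched in \cite{Sub}, and a strong field does trivialize the landscape \cite{BCNS}.

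\subsubsection{Ideas used in the proofs}
Boosting a second moment bound by concentration is due to Frieze \cite{Fri}. Log-concavity is used to symmetrize pair probabilities in \cite{GL,MSS}. That perturbing the disorder reveals many near-ground states is the theme of \cite{Cha,DEZ,CHL}; we need a quantitative form, which we prove directly. Lemma~\ref{lem:weak} is a macroscopic version of the pseudogap argument of \cite{PP}, and our descent step is Ekeland's variational principle \cite{Eke}. For the SK model, Lemma~\ref{lem:hess} holds at all configurations \cite{HS}.

\subsection{Organization of the paper}
Section~\ref{sec:general} contains the passage from approximate to exact states. Section~\ref{sec:zero} treats zero field and Section~\ref{sec:field} nonzero field.

\subsection*{Disclosure of AI usage}
This paper was written by an AI model. No proof depends on a computer calculation.

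\section{The general method}\label{sec:general}

\subsection{The general setting}
Let $d(\sigma,\tau)$ be the Hamming distance and $R=R(\sigma,\tau)=1-2d(\sigma,\tau)/N$ the overlap. Let $\fh(m)$ be the entropy of a $\pm1$ variable with mean $m$. A set of configurations is \emph{$\eta$-separated} if distinct elements have $|R|\le1-\eta$. For $0<\eta<1$, each $\sigma$ has at most $2e^{N\fh(1-\eta)}$ configurations $\tau$ with $|R|>1-\eta$. Hence
\begin{equation}\label{eq:pack}
\text{every set $\cS$ has an $\eta$-separated subset of size at least }\tfrac12e^{-N\fh(1-\eta)}|\cS|.
\end{equation}

With $\sigma^{(i)}$ denoting $\sigma$ flipped at $i$, the local fields are
\[
G_i(\sigma)=\tfrac12\big[H(\sigma^{(i)})-H(\sigma)\big]=G^0_i(\sigma)-h\sigma_i,\qquad G_i^0(\sigma)=-\sum_{I\ni i}c_IJ_I\sigma_I .
\]
So $\sigma$ is $\gamma$-gapped if and only if $G_i(\sigma)\ge\gamma/2$ for all $i$. Put $s_i=\sigma_i\tau_i$. Since $k$ uniform indices are distinct and avoid $i,j$ except with probability $O(k^2/N)$, we have uniformly
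\begin{equation}\label{eq:cov}
\E G_i^0(\sigma)G_j^0(\tau)=\sum_{I\ni i,j}c_I^2\sigma_I\tau_I=
\begin{cases}s_i\xi'(R)+O(N^{-1}),&i=j,\\ s_is_j\xi''(R)/N+O(N^{-2}),&i\ne j.\end{cases}
\end{equation}
For $\sigma=\tau$ this matrix is $a_NI+b_N\one\one^\T$, where $a_N\to a$, $Nb_N\to b$, $a_N+b_N\le a$ and $Nb_N\le b$. For all $\sigma,\tau$, its off-diagonal entries are at most $b_N$ in absolute value. Similarly, $\operatorname{Var}H^0(\sigma)\le N\xi(1)$ and
\begin{equation}\label{eq:incr}
\E H^0(\sigma)H^0(\tau)=N\xi(R)+O(1),\qquad \E\big(H^0(\sigma)-H^0(\tau)\big)^2\le4a\,d(\sigma,\tau).
\end{equation}

We write $\tH$ for an independent copy of $H^0$ and $\tG_i$ for its local fields. The cost of a constraint with slack $g$ will be measured by the nonincreasing function
\[
\psi(g)=\begin{cases}e^{-g},&g\ge0,\\ 1+g^2,&g<0.\end{cases}
\]

\begin{thm}\label{thm:repair}
For every $\eta\in(0,1)$ there is $K=K(\xi,\eta)$ such that the following holds for every $\eps>0$. Let $\cS$ be a deterministic $\eta$-separated set with $|\cS|\ge e^{K\eps N}$. Let $g_i(\sigma)$ be real numbers with $\sum_i\psi(g_i(\sigma))\le\eps N$ for each $\sigma\in\cS$. Then w.o.p., uniformly in $\cS$ and $g$, at least $e^{-K\eps N}|\cS|$ elements $\sigma\in\cS$ satisfy
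\begin{equation}\label{eq:solve}
g_i(\sigma)+\tG_i(\sigma)\ge0\quad\text{for all }i.
\end{equation}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:repair}}
We use Gordon's inequality \cite{Gor} in the following form. Let $(X_{\sigma i})$ and $(Y_{\sigma i})$ be finite centered Gaussian arrays with $\E X_{\sigma i}X_{\sigma j}=\E Y_{\sigma i}Y_{\sigma j}$, and with $\E X_{\sigma i}X_{\tau j}\le\E Y_{\sigma i}Y_{\tau j}$ for $\sigma\ne\tau$. Then for all real $t_{\sigma i}$,
\[
\P(\exists\sigma\ \forall i:\ X_{\sigma i}\ge t_{\sigma i})\ge\P(\exists\sigma\ \forall i:\ Y_{\sigma i}\ge t_{\sigma i}).
\]
Define $s>0$ by $s^2=(a-\xi'(1-\eta))/2$, and put $t=(a_N-s^2)^{1/2}$. By \eqref{eq:cov}, for large $N$ the hypotheses hold on $\cS$ with
\[
X_{\sigma i}=\tG_i(\sigma),\qquad Y_{\sigma i}=\sqrt{b_N}\,Z_0+tZ_i+sW_{\sigma i},
\]
where all the $Z$'s and $W$'s are independent standard Gaussians. We have $\sqrt{b_N}Z_0\ge-1$ w.o.p. Given such $Z$'s, the events $\{\forall i:g_i(\sigma)+Y_{\sigma i}\ge0\}$ are independent over $\sigma$, with probabilities at least
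\[
P_\sigma=\prod_i\Phi\Big(\frac{g_i(\sigma)-1+tZ_i}{s}\Big).
\]

Let $\mu=s^2/(8a)<1$. We claim that, for some $C=C(\xi,\eta)$,
\[
\log\E\,\Phi\Big(\frac{g-1+tZ_1}s\Big)^{-\mu}\le C\psi(g)\qquad\text{for all }g.
\]
Recall that $1/\Phi(z)\le4e^{z^2}$ for $z\le0$, and $1/\Phi(z)\le1+e^{-z^2/2}$ for $z\ge0$. If $g\le1$, the integrand is therefore at most $4\exp\big((g-1)^2/(4a)+Z_1^2/4\big)$. If $g\ge1$, it is at most $1+e^{-(g-1)^2/(8s^2)}$ on the event $tZ_1\ge-(g-1)/2$, and at most $4e^{Z_1^2/8}$ off it. The claim follows.

Thus $\E P_\sigma^{-\mu}\le e^{C\eps N}$. With $K'=(C+1)/\mu$, this gives $\P(P_\sigma<e^{-K'\eps N})\le e^{-\eps N}$. Consider any group of $\lceil e^{(K'+1)\eps N}\rceil$ elements of $\cS$. By Markov's inequality, w.o.p.\ at least half of them have $P_\sigma\ge e^{-K'\eps N}$, and then w.o.p.\ one of the independent events occurs. By Gordon's inequality, the group contains a solution of \eqref{eq:solve} w.o.p.

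Now form as many disjoint groups as possible. By Markov's inequality again, w.o.p.\ at least half of them contain a solution. This proves the theorem with $K=K'+2$.\qed

\section{Application I: Zero external field}\label{sec:zero}

\subsection{Setting and main results}
In this section $h=0$, and we abbreviate $\Sigma(\gamma)=\Sigma(0,\gamma)$ and $\gamma_c=\gamma_c(0)$.

\begin{thm}\label{thm:zero}
For every mixture, every $0\le\gamma<\gamma_c$ and every $\eps>0$, w.o.p.
\[
\Big|\frac1N\log\cN_N(\gamma)-\Sigma(\gamma)\Big|\le\eps .
\]
\end{thm}

Together with the first moment bound and $\cN_N\le2^N$, this gives the following.

\begin{cor}
For every $\gamma\ge0$, we have $N^{-1}\E\log(1+\cN_N(\gamma))\to\max\{\Sigma(\gamma),0\}$. Almost surely,
\[
\max_\sigma\min_i\big[H(\sigma^{(i)})-H(\sigma)\big]\longrightarrow\gamma_c.
\]
\end{cor}

So a typical SK Hamiltonian has $e^{(0.1992\ldots+o(1))N}$ local minima, and its largest gap tends to $\gamma_c\approx0.7026$.

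The analytic input is the next inequality. It involves the mixture only through $\rho\le q$, which is why all mixtures can be treated at once. Recall that $\Psi_\rho(x)=\P(X\le x,X'\le x)$ for standard Gaussians $X,X'$ with correlation $\rho$.

\begin{prop}\label{prop:key}
Let $Q$ be a polynomial of degree two with $Q\ge0$ and $Q\ge\log(2\Phi)$ on $\mathbb R$. Let $0\le\rho\le q\le1$ with $\rho<1$. Then for all real $x,y$,
\begin{equation}\label{eq:key}
\log2+\fh(q)+\frac{1+q}2\log\Psi_\rho(x)+\frac{1-q}2\log\Psi_{-\rho}(y)\le Q(x)+Q(y).
\end{equation}
\end{prop}

We prove it in Section~\ref{sec:key}.

\subsection{Establishing the quenched formula}

\begin{lem}\label{lem:second}
If $0\le\gamma<\gamma_c$, then $\E\cN_N(\gamma)^2\le e^{2N\Sigma(\gamma)+o(N)}$.
\end{lem}

\begin{proof}
The sum of $NR(\sigma,\tau)$ over ordered pairs of gapped states is a squared norm, so it is nonnegative. Hence $\cN_N(\gamma)^2\le\sum(1+NR)$. As $NR$ is an integer, this is at most $N+1$ times the number of such pairs with $R\ge0$. It therefore suffices to treat one overlap $q\in[0,1]$, with a bound uniform in $q$. At most $2^Ne^{N\fh(q)}$ pairs of configurations have this overlap. Fix one, and let $\Gamma$ be the covariance matrix of $(G(\sigma),G(\tau))$.

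Let $a'=a+C/N$ with $C$ large, and $\rho=\xi'(q)/a'$. Then $0\le\rho\le q$ and $\rho<1$, because $\xi'(q)\le aq$. Let $(X_i,X_i')$ be independent pairs of standard Gaussians with correlations $s_i\rho$. Let $Z_1,Z_2,Z_3$ be further independent standard Gaussians. Let $\Gamma'$ be the covariance matrix of
\[
U_i=\sqrt{a'}X_i+\sqrt{\tfrac bN}Z_1+s_i\sqrt{\tfrac b{2N}}Z_3,\qquad
U_i'=\sqrt{a'}X_i'+\sqrt{\tfrac bN}Z_2+s_i\sqrt{\tfrac b{2N}}Z_3 .
\]
By \eqref{eq:cov},
\[
\Gamma'-\Gamma=\frac CNI+\frac1N\begin{pmatrix}b/2&b/2-\xi''(q)\\ b/2-\xi''(q)&b/2\end{pmatrix}\otimes ss^\T+O(N^{-1}),
\]
where the error is in operator norm and does not depend on $C$. Since $0\le\xi''(q)\le b$, this matrix is positive semidefinite for large $C$. Its diagonal entries are $O(1/N)$. So $(U,U')$ has the law of $(G(\sigma),G(\tau))$ plus independent noise, whose supremum norm is at most $N^{-1/4}/2$ with probability at least $1/2$. With $\gamma'=\gamma-N^{-1/4}$, we obtain
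\[
\P(\sigma,\tau\text{ are $\gamma$-gapped})\le2\,\P(U_i,U_i'\ge\gamma'/2\text{ for all }i).
\]

Condition on the $Z$'s. The distribution function of $(X_i,X'_i)$ is symmetric and log-concave, so it does not decrease when both arguments are replaced by their average. The conditional probability is therefore at most
\[
\Psi_\rho(x_+)^{N(1+q)/2}\,\Psi_{-\rho}(x_-)^{N(1-q)/2},\qquad x_\pm=\frac{\sqrt{b/N}\,Z_\pm-\gamma'/2}{\sqrt{a'}},
\]
where $Z_\pm=(Z_1+Z_2)/2\pm Z_3/\sqrt2$ are independent standard Gaussians.

Let $\Sigma'$ be the value of \eqref{eq:Sigma} with $h=0$ and parameters $a',\gamma'$. Then $\Sigma'\to\Sigma(\gamma)>0$. For large $N$, the polynomial
\[
Q(x)=\Sigma'+\frac{(\sqrt{a'}x+\gamma'/2)^2}{2b}
\]
satisfies the hypotheses of Proposition~\ref{prop:key}, and $NQ(x_\pm)=N\Sigma'+Z_\pm^2/2$. Hence the expected number of gapped pairs with overlap $q$ is at most
\[
2\,\E\min\big\{4^N,\,e^{2N\Sigma'+(Z_+^2+Z_-^2)/2}\big\}\le2e^{2N\Sigma'}(1+N\log4).
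\]
Here we used that $(Z_+^2+Z_-^2)/2$ is a standard exponential variable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The upper bound is Markov's inequality. For the lower bound, assume $\eps<\Sigma(\gamma)$. Choose $\gamma'\in(\gamma,\gamma_c)$ and $\eta\in(0,1)$ with $\Sigma(\gamma')-\fh(1-\eta)>\Sigma(\gamma)-\eps/2$. Put $\eps'=\eps/(2K(\xi,\eta))$ and $\Delta=(\gamma'-\gamma)/4$. Fix $\lambda>0$ so small that
\[
\tfrac\gamma2\sqrt{1+\lambda^2}\le\tfrac{\gamma'}2-\Delta,\qquad e^{-\Delta/(2\lambda)}\le\eps'/2 .
\]

By Lemma~\ref{lem:second} and the Paley--Zygmund inequality, the set of disorders with $\cN_N(\gamma')\ge\frac12\E\cN_N(\gamma')$ has probability at least $e^{-o(N)}$. By Gaussian concentration, for any $\delta>0$, w.o.p.\ $J$ is within Euclidean distance $\delta\sqrt N$ of this set. For each $\sigma$, the linear map $J\mapsto G(\sigma)$ has squared norm $a_N+Nb_N\le a+b$. Using \eqref{eq:pack}, we conclude that w.o.p.\ there is an $\eta$-separated set $\cS$, depending only on $J$, such that $|\cS|\ge e^{N(\Sigma(\gamma)-\eps/2)}$ and
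\[
\sum_ie_i(\sigma)^2\le(a+b)\delta^2N\quad\text{for }\sigma\in\cS,\qquad e_i(\sigma):=\max\{\gamma'/2-G_i(\sigma),0\}.
\]

Put $g_i=(\Delta-e_i)/\lambda$. Considering whether or not $e_i\le\Delta/2$, we get
\[
\psi(g_i)\le e^{-\Delta/(2\lambda)}+(4\Delta^{-2}+\lambda^{-2})e_i^2.
\]
So $\sum_i\psi(g_i)\le\eps'N$ if $\delta$ is small. Apply Theorem~\ref{thm:repair} conditionally on $J$. W.o.p.\ at least $e^{N(\Sigma(\gamma)-\eps)}$ configurations satisfy $G_i+\lambda\tG_i\ge\gamma'/2-\Delta$ for all $i$. These are $\gamma$-gapped for $(H+\lambda\tH)/\sqrt{1+\lambda^2}$, which has the same law as $H$.
\end{proof}

\subsection{Analyzing the pair inequality}\label{sec:key}
Write $r=\phi/\Phi$ and $\ell=-\log\Phi$. The function $r$ is convex \cite{Sam}. Since $\ell(x)=\int_x^\infty r$ and $r(x)^2=\int_x^\infty(-2r')\,r$, the ratio $r(x)^2/\ell(x)$ is an average of the nonincreasing function $-2r'$ over $[x,\infty)$. Hence
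\begin{equation}\label{eq:mills}
r^2/\ell\ \text{ is nonincreasing.}
\end{equation}
We first treat the case $\rho=0$.

\begin{lem}\label{lem:rho0}
For $Q$ as in Proposition~\ref{prop:key} and all real $x,y$, we have $2\Phi(x)^2+2\Phi(y)^2\le e^{Q(x)+Q(y)}$.
\end{lem}

\begin{proof}
The function $f=\log(2\Phi(x)^2+2\Phi(y)^2)-Q(x)-Q(y)$ attains its maximum, say at $(x,y)$ with $y\le x$. Put $\mu=\Phi(y)^2/\Phi(x)^2\in(0,1]$, $t=\log(1/\mu)$ and $L=\ell(x)$. As $Q(x)\ge\log2-L$,
\[
f(x,y)\le\log(1+\mu)-L-Q(y).
\]
This is nonpositive if $L\ge\log2$, so assume $L<\log2$.

Stationarity shows that $Q'(x)$ and $Q'(y)$ are positive, with ratio $Q'(y)/Q'(x)=\mu\,r(y)/r(x)$. This ratio is at most one because $Q'$ is increasing. Now $Q-\min Q$ is a constant multiple of $(Q')^2$, and $\min Q\ge0$. Using \eqref{eq:mills} and $\ell(y)=L+t/2$, we obtain
\[
Q(y)\ge\mu^2\frac{r(y)^2}{r(x)^2}\,Q(x)\ge\mu^2\Big(1+\frac t{2L}\Big)(\log2-L).
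\]
By the AM--GM inequality and the bounds $1-\mu\le t\le(1-\mu)/\sqrt\mu$,
\begin{align*}
L+Q(y)&\ge\mu^2\log2+(1-\mu^2)L+\frac{\mu^2t\log2}{2L}-\frac{\mu^2t}2\\
&\ge\mu^2\log2+\mu(1-\mu)\Big[\sqrt{2(1+\mu)\log2}-\frac{\sqrt\mu}2\Big].
\end{align*}
The bracket is at least one, since $(1+\sqrt\mu/2)^2\le\frac54(1+\mu)$ and $2\log2>\frac54$. Finally $\mu^2\log2+\mu(1-\mu)\ge\log(1+\mu)$, because $(\mu-\log(1+\mu))/\mu^2=\int_0^1v(1+\mu v)^{-1}dv$ is decreasing in $\mu$ and equals $1-\log 2$ at $\mu=1$. Thus $f\le0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $\alpha=\sqrt{(1-\rho)/(1+\rho)}$. We have
\[
\Psi_\rho'(x)=2\phi(x)\Phi(\alpha x),\qquad\Psi_{-\rho}'(y)=2\phi(y)\Phi(y/\alpha),\qquad
\partial_\rho\Psi_\rho(x)=\frac{e^{-x^2/(1+\rho)}}{2\pi\sqrt{1-\rho^2}} .
\]
The first two formulas give a form of Owen's identity \cite{Owen}:
\begin{equation}\label{eq:owen}
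\Psi_\rho(x)+\Psi_{-\rho}(\alpha x)=2\Phi(x)\Phi(\alpha x).
\end{equation}
Indeed, both sides have the same derivative and vanish at $-\infty$. Let $\Lambda(x,y)$ be the left side of \eqref{eq:key}. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\Lambda(x,y)\le\log\big(2\Psi_\rho(x)+2\Psi_{-\rho}(y)\big).
\end{equation}

\emph{Case 1: $y\ge\alpha x$.} Let $X,X'$ be standard Gaussians with correlation $-\rho$. Gaussian integration by parts gives
\[
\frac{1-\rho}2\,(\log\Psi_{-\rho})'(y)=\E[-X\mid X\le y,\,X'\le y]\le\E[-X\mid X\le y]=r(y).
\]
The inequality holds because $\P(X'\le y\mid X)$ is nondecreasing in $X$. Since $1-q\le1-\rho$, the function $y\mapsto\Lambda(x,y)-\log\Phi(y)$ is nonincreasing. By \eqref{eq:jensen} and \eqref{eq:owen}, its value at $y=\alpha x$ is at most $\log(4\Phi(x))$. Therefore
\[
\Lambda(x,y)\le\log(2\Phi(x))+\log(2\Phi(y))\le Q(x)+Q(y).
\]

\emph{Case 2: $y<\alpha x$.} For $t\in[0,1]$ let $S(t)=\Psi_t(x)+\Psi_{-t}(y)$. The sign of $S'(t)$ is that of $y^2/(1-t)-x^2/(1+t)$, which is nondecreasing in $t$.

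If $y\ge0$, this expression is negative at $t=\rho$, so $S(\rho)\le S(0)$. If $y<0$, then $S(1)=\Phi(x)$, and $S(\rho)\le\max\{S(0),S(1)\}$. Lemma~\ref{lem:rho0} gives $2S(0)\le e^{Q(x)+Q(y)}$, and $2\Phi(x)\le e^{Q(x)}\le e^{Q(x)+Q(y)}$. In both cases \eqref{eq:jensen} completes the proof.
\end{proof}

\section{Application II: Nonzero external field}\label{sec:field}

\subsection{Setting and main results}

\begin{thm}\label{thm:positive}
For every mixture and every $h\in\mathbb R$, there are $\gamma,c>0$ such that w.o.p.\ $\cN_N(\gamma)\ge e^{cN}$. In particular, $\liminf_N N^{-1}\E\log\cN_N(0)>0$.
\end{thm}

\begin{thm}\label{thm:strict}
Fix a mixture and $h\ne0$. For each $0\le\gamma\le\gamma_c(h)$ there is $c>0$ such that w.o.p.\ $\cN_N(\gamma)\le e^{N(\Sigma(h,\gamma)-c)}$. Moreover, there is $\gamma_1<\gamma_c(h)$ such that w.o.p.\ no $\gamma_1$-gapped state exists.
\end{thm}

\begin{rem}
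As observed in \cite[Remark 3.3]{MW}, gapped states are the only missing ingredient for extending Sellke's proof \cite{Sel} of exponentially slow low-temperature mixing to the SK model in a field. Theorem~\ref{thm:positive} provides them for every $h$.
\end{rem}

The case $h=0$ of Theorem~\ref{thm:positive} follows from Theorem~\ref{thm:zero}. In Sections~\ref{sec:local}--\ref{sec:pos} we fix $h_0>0$ and assume $h_0\le|h|\le2h_0$. Constants may depend on $\xi$ and $h_0$, but are uniform in $h$.

We use Sudakov's minoration and the Sudakov--Fernique inequality, the latter for processes with equal, not necessarily zero, means \cite{AT}. We also use that maxima of our Hamiltonians, and their conditional expectations, are $O(\sqrt N)$-Lipschitz in the disorder. So they are w.o.p.\ within $\eps N$ of their means, for any fixed $\eps>0$.

Define the set of near-ground states, and the energy after a perturbation, by
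\[
\cA_u=\{\sigma:H(\sigma)\le\min H+uN\},\qquad\cE(\delta)=\frac1N\E\max_\sigma\big(-H+\sqrt\delta\,\tH\big).
\]
Then $\cE(\delta)=e(\sqrt{1+\delta})$, where $e(s)=N^{-1}\E\max(sH^0-h\sum_i\sigma_i)$ is convex and Lipschitz with $e(0)=|h|$. Hence, for $0\le\delta\le1$,
\begin{equation}\label{eq:gain}
\tfrac13\big(\cE(0)-|h|\big)\delta\le\cE(\delta)-\cE(0)\le C_1\delta .
\end{equation}

Extend $H$ multilinearly to $[-1,1]^N$, so that $G_i(\sigma)=-\sigma_i\partial_iH(\sigma)$. For $k=2,3$, a vertex $\sigma$ and unit vectors $v_1,\dots,v_k$, Cauchy--Schwarz bounds the variance of $\nabla^kH(\sigma)[v_1,\dots,v_k]$ by
\[
N^{1-k}\sum_{p\ge k}\frac{\beta_p^2p^k}{(p-k)!}=O(N^{1-k}).
\]
By multilinearity, $\|\nabla^kH\|_{\rm op}$ is largest at a vertex. A union bound over vertices and nets shows that w.o.p.
\begin{equation}\label{eq:third}
\sup_{x\in[-1,1]^N}\|\nabla^3H(x)\|_{\rm op}\le CN^{-1/2}.
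\end{equation}

\subsection{The local structure of near-ground states}\label{sec:local}

\begin{lem}\label{lem:few}
For every $\eps>0$ there is $u>0$ such that w.o.p.\ $|\cA_u|\le e^{\eps N}$.
\end{lem}

\begin{proof}
Write $\widetilde\E$ for expectation over $\tH$. By \eqref{eq:gain}, w.o.p.
\[
-\min H-uN+\sqrt u\,\widetilde\E\max_{\cA_u}\tH\le\widetilde\E\max(-H+\sqrt u\,\tH)\le-\min H+(C_1+1)uN .
\]
So $\widetilde\E\max_{\cA_u}\tH\le C\sqrt u\,N$. By \eqref{eq:incr} and Sudakov's minoration, every $\eta$-separated subset of $\cA_u$ has at most $e^{C_\eta uN}$ elements. Now use \eqref{eq:pack}, choosing first $\eta$ and then $u$ small.
\end{proof}

\begin{lem}\label{lem:hess}
For every $\eps>0$ there are $u,\nu>0$ such that the following holds w.o.p. For all $\sigma\in\cA_u$ and all $v$ with at most $\nu N$ nonzero coordinates, $|v^\T\nabla^2H(\sigma)v|\le\eps|v|^2$.
\end{lem}

\begin{proof}
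Let $\mu(\sigma)=e^{-\beta H(\sigma)}/Z$ be the Gibbs measure, with $\beta$ chosen below. Fix $\sigma$ and a unit vector $v$ with at most $\nu N$ nonzero coordinates. The variable $Y=v^\T\nabla^2H(\sigma)v$ is linear in $J$ and has variance $O(1/N)$.

Let $\P_\sigma$ be the law of $J$ given that a Gibbs sample equals $\sigma$. Its density with respect to the Gaussian measure is proportional to $\mu(\sigma)$, which is log-concave in $J$. Such a measure satisfies the Gaussian concentration inequality \cite{Led}. Therefore
\[
\P_\sigma(|Y-\E_\sigma Y|>\eps/4)\le2e^{-c_0\eps^2N},\qquad c_0=c_0(\xi)>0.
\]
For each $\tau$ we have $|\operatorname{Cov}(Y,H(\tau))|\le b_N\|v\|_1^2\le b\nu$. Gaussian integration by parts then gives $|\E_\sigma Y|\le2\beta b\nu$.

Call $\sigma$ bad if the asserted bound fails at $\sigma$ for some $v$. Take a union bound over supports and over $1/4$-nets of their unit spheres. If $\nu$ is small in terms of $\eps$ and $\beta$, we get $\E\mu(\text{bad})\le e^{-4\eps'N}$, where $\eps'=c_0\eps^2/8$.

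Let $u_0$ be given by Lemma~\ref{lem:few} for $\eps'$. Take $\beta=1/u_0$ and $u=\eps'u_0$. W.o.p.
\[
Z\le e^{-\beta\min H}\big(e^{\eps'N}+2^Ne^{-N}\big),
\]
so every $\sigma\in\cA_u$ has $\mu(\sigma)\ge\frac12e^{-2\eps'N}$. By Markov's inequality, w.o.p.\ none of them is bad.
\end{proof}

The next lemma says that a near-ground state with many weak spins can be improved.

\begin{lem}\label{lem:weak}
For every $\eps>0$ there are $u,x_0>0$ with the following property. For each $x\in(0,x_0]$ there is $c_x>0$ such that w.o.p.\ every $\sigma\in\cA_u$ with $\#\{i:G_i(\sigma)\le x\}\ge\eps xN$ admits a configuration $\tau$ with
\[
H(\tau)+x\,d(\sigma,\tau)\le H(\sigma)-c_xN .
\]
In particular, if $u'<\min\{u,c_x\}$, then w.o.p.
\begin{equation}\label{eq:pseudo}
\#\{i:G_i(\sigma)\le x\}<\eps xN\qquad\text{for all }\sigma\in\cA_{u'} .
\end{equation}
\end{lem}

\begin{proof}
Let $n=\lfloor\eps xN/2\rfloor$, which we may assume is at most $N/4$. Put $M_{ij}=\sigma_i\sigma_j\partial_i\partial_jH(\sigma)$, and note that $M_{ii}=0$.

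First fix $\sigma$ and disjoint sets $W_1,W_2$ of size $n$. For $(i,j)\in W_1\times W_2$, consider the terms of $M_{ij}$ with $I\cap(W_1\cup W_2)=\{i,j\}$. They occur in no other entry of this block, and have total variance at least $c/N$. Given the remaining disorder, these $n^2$ entries are therefore independent, and each exceeds $c'/\sqrt N$ in absolute value with probability at least $3/4$. At least half of them do so, except with probability $e^{-n^2/8}$. By a union bound, w.o.p.\ this holds for all $\sigma,W_1,W_2$.

Now let $\sigma$ be as in the statement, and choose $W_1,W_2$ among the indices with $G_i(\sigma)\le x$. From here on, expectations are over auxiliary randomness only. Let $A\subseteq W_1$ contain each index independently with probability $\kappa\le1/2$, and let $B=\{j\in W_2:(M\one_A)_j<0\}$. Our $\kappa$ will be bounded away from zero as $N\to\infty$. At least $n/3$ columns of the block have at least $n/4$ large entries. Symmetrization and Khintchine's inequality therefore give
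\[
\E\sum_{j\in W_2}|(M\one_A)_j|\ge c_1n\sqrt{\kappa n/N},\qquad c_1=c_1(\xi)>0.
\]

Apply Lemma~\ref{lem:hess} with a tolerance $\eps'$ chosen below, and assume $\eps x_0\le\nu$. Then $M$ has norm at most $\eps'$ on $W_1\cup W_2$. For $s\in(0,1]$ put $y=s(\one_A+\kappa\one_B)$. We have
\[
2\,\one_B^\T M\one_A=\one_{W_2}^\T M\one_A-\sum_{j\in W_2}|(M\one_A)_j|,\qquad \E\,\one_A^\T M\one_A=\kappa^2\one_{W_1}^\T M\one_{W_1}.
\]
It follows that
\[
\E\,y^\T My\le s^2\kappa n\big(3\eps'\kappa-c_1\sqrt{\kappa n/N}\big).
\]
Also $\E\|y\|_1\le2s\kappa n$ and $\E|y|^3\le Cs^3(\kappa n)^{3/2}$.

Given $y$, form $\tau$ by flipping each $\sigma_i$ independently with probability $y_i$. By multilinearity, Taylor's theorem and \eqref{eq:third},
\begin{align*}
\E\big[H(\tau)-H(\sigma)+x\,d(\sigma,\tau)\big]&\le\E\big[3x\|y\|_1+2y^\T My+C|y|^3/\sqrt N\big]\\
&\le s\kappa n\Big[6x+6\eps'\kappa-(2c_1s-C_2s^2)\sqrt{\kappa n/N}\Big].
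\end{align*}
Take $s=\min\{1,c_1/C_2\}$, and define $\kappa$ by $c_1s\sqrt{\kappa n/N}=8x$. Then $\kappa\le C_3x/\eps$, which is at most $1/2$ for small $x_0$. With $\eps'=\eps/(6C_3)$, the last bracket is at most $-x$. The expectation is thus at most $-s\kappa nx=-c_xN$, and some $\tau$ does at least as well.
\end{proof}

\subsection{Many separated near-ground states}\label{sec:valleys}

\begin{lem}\label{lem:energy}
\textup{(i)} There is $c_*>0$ such that $\cE(\delta)-\cE(0)\ge c_*\delta$ for all $\delta\in[0,1]$ and all large $N$.

\textup{(ii)} There are $u,\eta>0$ such that w.o.p.\ $R(\sigma,\tau)>-1+\eta$ for all $\sigma,\tau\in\cA_u$.
\end{lem}

\begin{proof}
(i) Let $\sigma^*=-\operatorname{sign}(h)\one$. Its fields are distributed as $\sqrt{a_N}X_i+\sqrt{b_N}Z+|h|$ with independent standard Gaussians. So w.o.p.\ at least $cN$ of them are negative. By \eqref{eq:pseudo}, w.o.p.\ $\sigma^*\notin\cA_u$ for some fixed $u>0$. As $\E H(\sigma^*)=-|h|N$, concentration gives $\cE(0)\ge|h|+u/2$. Now use \eqref{eq:gain}.

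(ii) The function $z\mapsto\E\max(H^0+z\cdot\sigma)$ is convex. By symmetry of the disorder, it equals $N\cE(0)$ at every vertex of $[-|h|,|h|]^N$. So it is at most $N\cE(0)$ on this cube. Let $g$ be a standard Gaussian vector, and truncate the coordinates of $\sqrt{a\delta}\,g$ at $\pm|h|$. By \eqref{eq:incr} and the Sudakov--Fernique inequality,
\[
\sqrt{1+\delta}\;\E\max H^0\le\E\max\big(H^0+\sqrt{a\delta}\,g\cdot\sigma\big)\le N\cE(0)+N\,\E\big(\sqrt{a\delta}\,|g_1|-|h|\big)_+ .
\]
The last expectation is $o(\delta)$ as $\delta\to0$, and $\E\max H^0\ge cN$ by Sudakov's minoration. Thus $N\cE(0)\ge\E\max H^0+c'N$ for some $c'>0$.

If $\sigma,\tau\in\cA_u$ and $R\le-1+\eta$, then
\[
2\max(-H)-2uN\le-H(\sigma)-H(\tau)\le2\max(-H^0)+|h|\eta N.
\]
For small $u$ and $\eta$, this is w.o.p.\ impossible.
\end{proof}

For an integer $k\ge2$, let $Y_k$ be an independent centered Gaussian process with covariance $NR^k/k$. For nearby configurations its increments are comparable to those of $\tH$, while for distant ones they are much smaller. We show that, unlike $\tH$, it hardly changes the ground state energy.

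\begin{lem}\label{lem:probe}
For every $\eps>0$ there are $k$ and $\delta_0>0$ such that, for each $\delta\in(0,\delta_0]$ and all large $N$,
\[
\frac1N\E\max\big(-H+\sqrt\delta\,Y_k\big)\le\cE(0)+\eps\delta .
\]
\end{lem}

\begin{proof}
Fix a small $\eps_1>0$, and let $x\le1$ be admissible in Lemma~\ref{lem:weak} for $\eps_1$. Choose $u>0$ and $\eta\in(0,1/2)$ so small that w.o.p.\ three statements hold. The first is \eqref{eq:pseudo} on $\cA_u$, with $\eps_1$ in place of $\eps$. The second is Lemma~\ref{lem:energy}(ii). The third is that, whenever $\sigma,\tau\in\cA_u$ and $R\ge1-\eta$,
\begin{equation}\label{eq:pivot}
\sum_{i:\,\sigma_i\ne\tau_i}\big(G_i(\sigma)+G_i(\tau)\big)=-\tfrac12(\sigma-\tau)\cdot\big(\nabla H(\sigma)-\nabla H(\tau)\big)\le x\,d(\sigma,\tau).
\end{equation}
This follows from Lemma~\ref{lem:hess} with tolerance $x/4$ and from \eqref{eq:third}, since $|\sigma-\tau|^2=4d(\sigma,\tau)\le2\eta N$.

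Let $\delta\le\delta_0=(u/8)^2$ and fix $\beta\ge2/u$. For $t\in[0,\delta]$, let $Z_t$ be the sum of the weights $\exp\beta(-H+\sqrt t\,Y_k)$. Let $\langle\cdot\rangle$ average over independent samples $\sigma,\tau$ from the corresponding Gibbs measure. W.o.p.\ $\max|Y_k|\le2N$, and then the complement of $\cA_u$ has Gibbs mass at most $2^Ne^{-N}$. Below, $o(1)$ refers to $N\to\infty$ with $\beta$ fixed, uniformly in $t$. Gaussian integration by parts gives
\begin{equation}\label{eq:deriv}
\frac{d}{dt}\,\frac{\E\log Z_t}{\beta N}=\frac\beta{2k}\,\E\langle1-R^k\rangle .
\end{equation}
Pairs with $R\le-1+\eta$ contribute $o(1)$, by Lemma~\ref{lem:energy}(ii).

\emph{Pairs with $|R|\le1-\eta$.} Integration by parts in $J$ yields
\[
\beta\,\E\langle\xi(1)-\xi(R)\rangle=-N^{-1}\E\langle H^0\rangle+o(1)\le C.
\]
So these pairs contribute at most $C_\eta/k$ to \eqref{eq:deriv}, with $C_\eta$ independent of $\beta$.

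\emph{Pairs with $R\ge1-\eta$.} Let $f(g)=(1-g/x)_+$. Integration by parts in $J$ gives
\begin{equation}\label{eq:stein}
\E\big\langle G_i^0f(G_i)-(a_N+b_N)f'(G_i)\big\rangle=\beta\,\E\Big\langle f(G_i(\sigma))\sum_{I\ni i}c_I^2(1-\sigma_I\tau_I)\Big\rangle .
\end{equation}
Since $G_i^0\le G_i+|h|$, the integrand on the left is at most $Cx^{-1}\one\{G_i\le x\}$. By \eqref{eq:pseudo}, the left side averaged over $i$ is at most $C\eps_1+o(1)$.

The integrand on the right is nonnegative. If $\sigma_i\ne\tau_i$ and $R\ge1-\eta$, the inner sum equals $a+\xi'(R)+o(1)\ge a$. Moreover $f(g)\ge1-g/x$, so \eqref{eq:pivot} implies
\[
\sum_{i:\,\sigma_i\ne\tau_i}\big(f(G_i(\sigma))+f(G_i(\tau))\big)\ge d(\sigma,\tau).
\]
Average \eqref{eq:stein} over $i$ and use the symmetry between $\sigma$ and $\tau$. We obtain
\[
\frac{a\beta}{2N}\,\E\big\langle d(\sigma,\tau)\,\one\{R\ge1-\eta\}\big\rangle\le C\eps_1+o(1).
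\]
As $(1-R^k)/(2k)\le d(\sigma,\tau)/N$, these pairs contribute at most $C\eps_1+o(1)$ to \eqref{eq:deriv}.

Choosing $\eps_1$ small and then $k$ large makes \eqref{eq:deriv} at most $\eps/2$ for large $N$. Integrate over $t\in[0,\delta]$. The quantity $(\beta N)^{-1}\log Z_t$ is within $\beta^{-1}\log2$ of the normalized maximum, so it remains to take $\beta\ge2/(\eps\delta)$.
\end{proof}

\begin{prop}\label{prop:valleys}
There are $c,\eta,u_0>0$ such that, for each $u\in(0,u_0]$, w.o.p.\ $\cA_u$ contains an $\eta$-separated set of size at least $e^{cuN}$.
\end{prop}

\begin{proof}
Take $k$ from Lemma~\ref{lem:probe} with $\eps=c_*/(8a)$. Put $\eta=1/(2k)$ and $\delta=u/(5C_1)$, with $u$ small.

Let $m(s)=\max(-H+s\tH)$. A maximizer $\sigma$ for $s=\sqrt\delta$ satisfies $-H(\sigma)\ge2m(\sqrt\delta)-m(2\sqrt\delta)$. By \eqref{eq:gain}, the right side has mean at least $N(\cE(0)-4C_1\delta)$. So w.o.p.\ $\sigma\in\cA_u$. By Lemma~\ref{lem:energy}(i), it follows that w.o.p.
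\begin{equation}\label{eq:big}
\max_{\cA_u}\big(-H+\sqrt\delta\,\tH\big)\ge N\big(\cE(0)+\tfrac34c_*\delta\big).
\end{equation}

Consider a ball $B=\{\sigma:R(\sigma,\sigma_0)\ge1-\eta\}$. Any $\sigma,\tau\in B$ have $1-R\le1/k$, so
\[
\E\big(Y_k(\sigma)-Y_k(\tau)\big)^2=\frac{2N(1-R^k)}k\ge2d(\sigma,\tau).
\]
By \eqref{eq:incr}, the Sudakov--Fernique inequality and Lemma~\ref{lem:probe}, w.o.p.\ every such ball satisfies
\[
\widetilde\E\max_B\big(-H+\sqrt\delta\,\tH\big)\le\E_{Y_k}\max\big(-H+\sqrt{2a\delta}\,Y_k\big)\le N\big(\cE(0)+\tfrac13c_*\delta\big).
\]
Given $H$, the maximum over $B$ exceeds its mean by $c_*\delta N/3$ with probability at most $e^{-2c_2\delta N}$, where $c_2=c_*^2/(36\xi(1))$.

Suppose that a maximal $\eta$-separated subset of $\cA_u$ has fewer than $e^{c_2\delta N}$ elements. The balls centered at these elements and at their negatives cover $\cA_u$. By a union bound, \eqref{eq:big} then fails with conditional probability at least $1/2$. Since \eqref{eq:big} holds w.o.p., the supposition has exponentially small probability.
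\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}\label{sec:pos}
Let the given field have absolute value $h_0>0$. Take $c,\eta$ from Proposition~\ref{prop:valleys} and $K=K(\xi,\eta/2)$ from Theorem~\ref{thm:repair}. We choose a small $\eps>0$, take $x_0$ from Lemma~\ref{lem:weak}, and then choose a small $u>0$. Put $\lambda=8u/\eta<1$, and let $H$ have $\sqrt{1+\lambda^2}$ times the given field. This is allowed because all constants are uniform over $h_0\le|h|\le2h_0$. Then $(H+\lambda\tH)/\sqrt{1+\lambda^2}$ has the law of the given model.

W.o.p.\ $\cA_u$ contains an $\eta$-separated set of size at least $e^{cuN}$. Replace each of its elements $\sigma$ by a minimizer $\hat\sigma$ of $\tau\mapsto H(\tau)+\lambda d(\tau,\sigma)$. Then $\hat\sigma\in\cA_u$ and $d(\hat\sigma,\sigma)\le uN/\lambda=\eta N/8$. So the new points are distinct and form an $\eta/2$-separated set $\cS$. By the triangle inequality,
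\[
H(\tau)+\lambda d(\hat\sigma,\tau)\ge H(\hat\sigma)\qquad\text{for all }\tau.
\]
Taking single flips gives $G_i(\hat\sigma)\ge-\lambda/2$. Lemma~\ref{lem:weak}, applied to the finitely many values $x=j\lambda\le x_0$, shows that w.o.p.
\[
\#\{i:G_i(\hat\sigma)\le j\lambda\}<\eps j\lambda N\qquad\text{for all }\hat\sigma\in\cS\text{ and integers }1\le j\le x_0/\lambda .
\]

Put $g_i=G_i(\hat\sigma)/\lambda-1\ge-3/2$. Grouping the indices according to $j$, we find
\[
\frac1N\sum_i\psi(g_i)\le\eps\lambda\Big(\psi(-\tfrac32)+\sum_{j\ge2}je^{2-j}\Big)+e^{2-x_0/\lambda}\le\frac{C\eps u}{\eta}+e^{2-x_0\eta/(8u)} .
\]
For $\eps$ and then $u$ small enough, this is at most $cu/(2K)$. Apply Theorem~\ref{thm:repair} conditionally on $H$. W.o.p.\ at least $e^{cuN/2}$ configurations satisfy $G_i+\lambda\tG_i\ge\lambda$ for all $i$. All of them are $\lambda$-gapped for $(H+\lambda\tH)/\sqrt{1+\lambda^2}$. Finally $\cN_N(0)\ge1$ always, which gives the statement about expectations.\qed

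\subsection{Proof of Theorem~\ref{thm:strict}}
We show that the first moment is carried by disorders for which $T=H^0(\one)$ is of order $N$. By the symmetry $\sigma\mapsto-\sigma$, we may assume $h<0$. Define
\[
F(m,z,h)=\fh(m)-\frac{z^2}2+\sum_{s=\pm1}\frac{1+sm}2\log\Phi\Big(\frac{\sqrt b\,z-\gamma/2-sh}{\sqrt a}\Big),
\]
so that $\Sigma(h,\gamma)=\max_{m,z}F(m,z,h)$.

For $\lambda>0$, tilting the disorder by $e^{-\lambda T}$ shifts each $J_I$ by $-\lambda c_I$. By \eqref{eq:cov}, at a configuration of magnetization $m$ this shifts $G_i$ by $\lambda\sigma_i\xi'(m)+O(1/N)$. In other words, it replaces $h$ by $h-\lambda\xi'(m)$. Write the fields $G_i^0$ as $\sqrt{a_N}X_i+\sqrt{b_N}Z$, condition on $Z$, and sum over $m$. Laplace's method, exactly as in the proof of \cite[Theorem 3.1]{MW}, gives
\[
\limsup_N\frac1N\log\E\big[\cN_N(\gamma)e^{-\lambda T}\big]\le\Sigma_\lambda(\gamma):=\frac{\lambda^2\xi(1)}2+\max_{m,z}F\big(m,z,h-\lambda\xi'(m)\big).
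\]

Let $\gamma\le\gamma_c(h)$ and let $(m,z)$ maximize $F(\cdot,\cdot,h)$. Put
\[
x=\frac{\sqrt b\,z-\gamma/2}{\sqrt a},\qquad w=\frac{|h|}{\sqrt a},\qquad S=\Phi(x+w)+\Phi(x-w).
\]
Stationarity in $z$ gives $z>0$. Hence $\log S=\Sigma(h,\gamma)+z^2/2>0$, which forces $x>0$. Optimality in $m$ then gives
\[
m=\frac{\Phi(x+w)-\Phi(x-w)}S>0,\qquad\partial_hF=\frac{\phi(x-w)-\phi(x+w)}{\sqrt a\,S}>0 .
\]
So $\xi'(m)\,\partial_hF>0$ at every maximizer. As $\lambda\to0$, the maximizers defining $\Sigma_\lambda$ stay in a compact set and accumulate only at such points. By the mean value theorem, there is $c>0$ such that $\Sigma_\lambda(\gamma)\le\Sigma(h,\gamma)-2c\lambda$ for all small $\lambda$. Fix such a $\lambda$.

W.o.p.\ $T\le cN$, and for every $\gamma'\ge0$,
\[
\E\big[\cN_N(\gamma')\one\{T\le cN\}\big]\le e^{N(\Sigma_\lambda(\gamma')+c\lambda)+o(N)} .
\]
Taking $\gamma'=\gamma$ and using Markov's inequality proves the first claim. For the second, let $\gamma=\gamma_c(h)$. The exponent is then negative at $\gamma'=\gamma_c(h)$. By continuity, it is also negative at some $\gamma'=\gamma_1<\gamma_c(h)$.\qed

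\end{document}
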